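# Exact convergence orders of degenerated solid shell elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degenerated solid shell elements impose the constraint on the director only at the nodes. The resulting consistency error has been thought to limit their accuracy regardless of the polynomial degree $r$. We show that the limit is set by the quadrature rule that the nodes carry. For shells of fixed thickness, quadrilateral elements have the optimal order $r$ in $H^1$ if and only if their nodes are Gauss–Lobatto points. With equispaced nodes and $r\ge3$, the exact order is $2$ for odd $r$ and $3$ for even $r$, and a free edge can cost a further half order. On triangles no choice of nodes is optimal for $r\ge 4$. We also prove two-sided error estimates at stable large-displacement equilibria for every $r\geq1$, and first-order convergence of the nonlinear MITC4 element.

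## 1. Introduction

We study finite element approximations of the shell problem of finding $U=(u,\theta)$ such that

$$
\theta\cdot\nu=0,\qquad a(U,V)=\ell(V)\quad\text{for all }V=(v,\eta)\text{ with }\eta\cdot\nu=0. \tag{1.1}
$$

Here $\nu$ is the unit normal of the midsurface, $u$ is the displacement of the midsurface, and $\theta$ is the rotation of the normal fibers. The form $a$ is the three-dimensional elastic energy under the plane stress assumption.

The degenerated solid, or *general*, shell elements of Ahmad, Irons and Zienkiewicz [1] underlie much of engineering shell analysis. They interpolate the geometry and the Cartesian components of $u$ and $\theta$ by Lagrange polynomials of degree $r$, and they require $\theta\cdot\nu=0$ only at the nodes. They are therefore nonconforming.

Chapelle and Bathe identified (1.1) as the model behind these elements and proved convergence [5]. In [6] they improved the consistency estimates, gave numerical evidence that the improved estimates are optimal, and recovered the nominal order with a modified procedure. The bound for the unmodified elements has the form $h^{\min\{r,2\}}$. (We quote this exponent from memory of [7, §6.3]; no proof below uses it.) To our knowledge, it has not been proved that a loss of order must occur, nor has it been decided whether the unmodified method can be optimal for $r\geq3$. Shell elements with Gauss–Lobatto nodes have been studied computationally, for example in [2].

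Less is known for large displacements, where the director is given unit length at the nodes [12, 19]. The recent work [21] observes optimal rates for four-node elements but does not attempt an a priori analysis. For harmonic maps, nodal constraints are analyzed for linear elements in [3, 16]. The high-order estimates of [14] concern elements that satisfy the constraint everywhere.

In this paper we determine the order of the unmodified elements. For quadrilaterals the $H^1$ orders are as follows.

| Nodes | Clamped boundary | With a free edge |
|---|---|---|
| Gauss–Lobatto, any $r$ | $r$ | $r$ |
| Equispaced, odd $r\ge3$ | $2$ | $3/2$ |
| Equispaced, even $r\ge4$ | $3$ | $5/2$ |

The first row holds on all shape-regular, quasi-uniform meshes. The other rows are exact on parallelogram meshes, under explicit nondegeneracy conditions on the solution. In particular, the standard 16-node element is only second-order accurate, and it becomes third-order accurate when its nodes are moved. The same table applies at stable nonlinear equilibria.

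The proofs identify the error, up to $O(h^r)$, with the quadrature error of the nodal rule applied to the force that maintains the constraint. Bounding a nonconformity that vanishes at Lobatto points by a quadrature error is a known technique. It was used for boundary values by Scott [17], and for edge jumps by Durst and Neilan [11] and by Demlow and Neilan [10]. We apply it inside the elements and prove matching lower bounds. The nonlinear case $r=1$ also requires a discrete Meyers estimate for the constrained space.

Throughout, the thickness is fixed, the nodal normals are exact, and integrals are computed exactly. Constants depend on the thickness, so we make no claim about locking.

Section 2 describes the model and the constraint forces. Section 3 introduces the finite element spaces, and Section 4 bounds their nonconformity from above and below. Section 5 contains the linear and nonlinear error estimates. Three technical proofs are deferred to the appendices.

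## 2. Preliminary Results

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz polygon. Let $\Gamma_D$ be a nonempty union of its closed sides, and set $\Gamma_N=\partial\omega\setminus\Gamma_D$. We write $\|\cdot\|_k$ and $\|\cdot\|_{k,p}$ for the norms of $H^k(\omega)$ and $W^{k,p}(\omega)$. Constants hidden in $\lesssim$ and $\approx$ are independent of $h$, but may depend on the data and the exact solution. Greek indices range over $\{1,2\}$.

### 2.1. The shell model

The midsurface is a smooth immersion $\varphi:\bar\omega\to\mathbb R^3$ with unit normal $\nu$. Set $\Omega=\omega\times(-t/2,t/2)$, and assume that $X(x,z)=\varphi(x)+z\nu(x)$ is an orientation-preserving diffeomorphism of $\bar\Omega$ onto its image. We identify a pair $V=(v,\eta)$ with the field $v+z\eta$ on $\Omega$.

With $\partial_3=\partial_z$, let $(g^{ij})$ be the inverse of $(\partial_iX\cdot\partial_jX)$ and let $\sqrt g=\det\nabla X$. Define

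$$
e_{ij}(V)=\tfrac12(\partial_iX\cdot\partial_jV+\partial_jX\cdot\partial_iV),
$$

$$
a(U,V)=\int_\Omega\Big(C^{\alpha\beta\gamma\delta}e_{\alpha\beta}(U)e_{\gamma\delta}(V)+D^{\alpha\beta}e_{\alpha3}(U)e_{\beta3}(V)\Big)\sqrt g, \tag{2.1}
$$

where

$$
C^{\alpha\beta\gamma\delta}=c_1\Big(\tfrac{1-\varrho}2(g^{\alpha\gamma}g^{\beta\delta}+g^{\alpha\delta}g^{\beta\gamma})+\varrho\, g^{\alpha\beta}g^{\gamma\delta}\Big),\qquad D^{\alpha\beta}=c_2\,g^{\alpha\beta}.
$$

Here $c_1,c_2>0$, and $\varrho\in[0,\frac12)$ is Poisson's ratio. We write $|V|_a=a(V,V)^{1/2}$. The load is

$$
\ell(V)=\int_\omega(f\cdot v+m\cdot\eta)+\int_{\Gamma_N}(f_N\cdot v+m_N\cdot\eta),
$$

with data that are smooth on $\bar\omega$ and on each closed side, respectively.

For a smooth unit vector field $n$ on $\bar\omega$, set $P=I-n\otimes n$ and

$$
\mathbf H=\{V\in H^1(\omega)^6:V=0\text{ on }\Gamma_D\},\qquad \mathbf H(n)=\{(v,\eta)\in\mathbf H:\eta\cdot n=0\}.
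$$

Problem (1.1) is posed in $\mathbf H(\nu)$. On this space $e_{33}(V)=\nu\cdot\eta=0$, so $a(V,V)$ controls all strain components. Korn's inequality in curvilinear coordinates [8, §1.7] then gives $a(V,V)\gtrsim\|V\|_1^2$, and (1.1) is well posed.

### 2.2. Constraint forces

For scalar functions $\lambda$ on $\omega$ and $\mu$ on $\Gamma_N$, define

$$
\Lambda(\eta)=\int_\omega\lambda\,n\cdot\eta+\int_{\Gamma_N}\mu\,n\cdot\eta. \tag{2.2}
$$

**Lemma 2.1.** *Suppose the solution of (1.1) lies in $H^{r+1}(\omega)^6$. Then, with $n=\nu$,*

$$
a(U,V)-\ell(V)=\Lambda(\eta)\qquad\forall V=(v,\eta)\in\mathbf H,
$$

*where $\lambda\in H^{r-1}(\omega)$ and $\mu\in H^{r-1}$ on each side. Explicitly, if $N$ is the outward normal of $\omega$ and $Q^\alpha=\frac12\int zD^{\alpha\beta}e_{\beta3}(U)\sqrt g\,dz$, then*

$$
\lambda=\int zC^{\alpha\beta\gamma\delta}e_{\gamma\delta}(U)\,(\partial_\alpha X\cdot\partial_\beta\nu)\sqrt g\,dz-\partial_\alpha Q^\alpha-m\cdot\nu,\qquad \mu=Q^\alpha N_\alpha-m_N\cdot\nu. \tag{2.3}
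$$

*Proof.* Let $\psi=\nu\cdot\eta$. Since $V-(0,\psi\nu)\in\mathbf H(\nu)$, it suffices to test with $(0,\psi\nu)$. Its strains are $e_{\alpha\beta}=z\psi\,\partial_\alpha X\cdot\partial_\beta\nu$ and $e_{\alpha3}=\frac12z\,\partial_\alpha\psi$. Insert these in (2.1) and integrate by parts. ∎

The first term of $\lambda$ pairs the bending moment with the curvature. The next lemma, proved in Appendix A, shows that nontrivial constraint forces occur on every curved shell, even when the applied moments are tangential.

**Lemma 2.2.** *(i) Let $x_0\in\omega$ with $\nabla\nu(x_0)\ne0$. Any Taylor polynomial of $\lambda$ at $x_0$ is attained by a smooth solution with $\mu=0$, $m\cdot\nu=0$, and no edge loads.*

*(ii) Let $x_0$ be an interior point of a side of $\Gamma_N$ at which the principal curvatures differ. Any Taylor polynomial of $\mu$ at $x_0$ is attained by a smooth solution with $m\cdot\nu=m_N\cdot\nu=0$.*

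### 2.3. Triangulations

Let $\mathcal T_h$ be a conforming mesh of $\omega$ by triangles or by convex quadrilaterals. Each element is $K=F_K(\hat K)$, with $F_K$ affine or bilinear. We assume $|\nabla F_K|\lesssim h$ and $|\det\nabla F_K|\approx h^2$.

On $\hat K=[-1,1]^2$, the shape functions are $\hat S=\mathbb Q_r$. The nodes are the tensor product of $r+1$ symmetric points that include $\pm1$.

On the reference triangle, which has a vertex at the origin, $\hat S=\mathbb P_r$. The nodes are the vertices, $r-1$ further points on each edge, and interior points that are unisolvent for $\mathbb P_{r-3}$. They are invariant under the symmetries of the triangle.

Set $S(K)=\hat S\circ F_K^{-1}\supset\mathbb P_r$. Let $S_h$ be the corresponding continuous space, with nodal interpolant $I_h$ and local interpolant $I_K$. Besides the standard interpolation and inverse estimates [4], we repeatedly use

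$$
\|v\|_{W^{1,\infty}(K)}\lesssim h^{-2/p}\|v\|_{W^{1,p}(K)}\qquad\forall v\in S(K), \tag{2.4}
$$

$$
\|w-I_Kw\|_{L^\infty(K)}+h\|\nabla I_Kw\|_{L^\infty(K)}\lesssim h\|\nabla w\|_{L^\infty(K)}. \tag{2.5}
$$

## 3. Finite Element Spaces

The nodally constrained space and the size of its nonconformity are

$$
\mathbf V_h(n)=\{(v,\eta)\in S_h^6\cap\mathbf H:\ \eta\cdot n=0\text{ at every node}\},\qquad
\|\Lambda\|_h=\sup_{(v,\eta)\in\mathbf V_h(n)}\frac{|\Lambda(\eta)|}{\|\eta\|_1}.
$$

### 3.1. Scaling properties

**Lemma 3.1.** *Let $(v,\eta)\in\mathbf V_h(n)$ and $\psi=n\cdot\eta$. Then*

$$
\|\psi\|_{L^\infty(K)}+h\|\nabla\psi\|_{L^\infty(K)}\lesssim h\|\eta\|_{H^1(K)}. \tag{3.1}
$$

*Consequently, a bounded bilinear form on $\mathbf H$ that is coercive on $\mathbf H(n)$ is uniformly coercive on $\mathbf V_h(n)$ for small $h$.*

*Proof.* Let $\bar\eta$ be the mean of $\eta$ on $K$, and let $\bar n$ be a value of $n$ on $K$. By (2.4),

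$$
\|\eta-\bar\eta\|_{L^\infty(K)}+h\|\nabla\eta\|_{L^\infty(K)}+h|\bar\eta|\lesssim\|\eta\|_{H^1(K)}. \tag{3.2}
$$

Since $I_K\psi=0$ and $(\eta-\bar\eta)\cdot\bar n\in S(K)$,

$$
\psi=(1-I_K)\big[(\eta-\bar\eta)\cdot(n-\bar n)\big]+(1-I_K)[\bar\eta\cdot n].
$$

Apply (2.5) to the first term and the second-order interpolation estimate to the second. With (3.2), this gives (3.1).

It follows that $\|\psi\|_1\lesssim h\|\eta\|_1$. Hence $V=(v,\eta)$ lies within $O(h)\|V\|_1$ of $(v,P\eta)\in\mathbf H(n)$, which proves the last assertion. ∎

### 3.2. Nodal quadrature

Let $\hat{\mathcal E}$ be the error (integral minus sum) of the interpolatory quadrature rule on the nodes of $\hat K$. Set

$$
\mathcal E_K(w)=\hat{\mathcal E}\big((w\circ F_K)\,|\det\nabla F_K|\big).
$$

Then $|\mathcal E_K(w)|\lesssim h^2\|w\|_{L^\infty(K)}$, and $\mathcal E_K(w)=\int_Kw$ whenever $w$ vanishes at the nodes. Define $\mathcal E_L$ in the same way from the $r+1$ nodes of an edge $L$.

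Let $q$ be the degree of exactness of the edge rule. By symmetry $q$ is odd. Also $r\le q\le2r-1$, and $q=2r-1$ only for the Gauss–Lobatto points. For equispaced points, $q=r$ if $r$ is odd and $q=r+1$ if $r$ is even.

**Definition 3.2.** An integer $s\in\{1,\dots,r\}$ is *admissible* if $s=1$ or if

$$
\mathcal E_K(Tv)=0\qquad\forall T\in\mathbb P_{s-1},\ v\in S(K),\ K\in\mathcal T_h.
$$

**Lemma 3.3.** *The following values are admissible:*

1. *$s=q+1-r$ on parallelograms;*
2. *$s=\max\{1,r-1\}$ on arbitrary quadrilaterals with Gauss–Lobatto nodes;*
3. *$s=2$ for the cubic triangle whose nonvertex nodes are the centroid and the two Gauss points of each edge.*

*Proof.* On quadrilaterals $\hat{\mathcal E}$ vanishes on $\mathbb Q_q$, and $(Tv)\circ F_K\in\mathbb Q_{s-1+r}$. The Jacobian determinant is constant in case 1 and belongs to $\mathbb Q_1$ in case 2. This proves both cases.

In case 3, give the vertices, edge nodes and centroid the weights $-\frac1{60}$, $\frac1{10}$ and $\frac9{20}$ (cf. [9]). Let $\sigma_2,\sigma_3$ be the elementary symmetric functions of the barycentric coordinates. The rule reproduces the means $1,\frac14,\frac1{60},\frac1{15}$ of $1,\sigma_2,\sigma_3,\sigma_2^2$. By symmetry it is exact on $\mathbb P_4$. ∎

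## 4. Consistency Estimates

### 4.1. Upper bounds

**Lemma 4.1.** *Let $s$ be admissible, and let $1\le s_\partial\le q+1-r$ be an integer. For $(v,\eta)\in\mathbf V_h(n)$,*

$$
\Big|\int_\omega\lambda\,n\cdot\eta\Big|\lesssim h^{s+1}\|\lambda\|_{s-1}\|\eta\|_1,\qquad
\Big|\int_{\Gamma_N}\mu\,n\cdot\eta\Big|\lesssim h^{s_\partial+1/2}\|\mu\|_{H^{s_\partial-1}(\Gamma_N)}\|\eta\|_1,
$$

*where the norm of $\mu$ is taken side by side.*

*Proof.* Let $\psi=n\cdot\eta$. By (3.1), $\|\psi\|_{L^2(K)}\lesssim h^2\|\eta\|_{H^1(K)}$, which settles the case $s=1$.

For $s\ge2$, let $\pi\in\mathbb P_{s-2}$ be an averaged Taylor polynomial of $\lambda$ on $K$, and set $w=\pi n$. Then

$$
\|\lambda-\pi\|_{L^2(K)}\lesssim h^{s-1}\|\lambda\|_{H^{s-1}(K)},\qquad \|w\|_{H^{s+1}(K)}\lesssim\|\lambda\|_{H^{s-1}(K)}.
$$

Because $\psi$ vanishes at the nodes,

$$
\int_K\lambda\psi=\int_K(\lambda-\pi)\psi+\mathcal E_K\big(w\cdot(\eta-\bar\eta)\big)+\mathcal E_K(w\cdot\bar\eta).
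$$

By admissibility we may subtract an element of $\mathbb P_{s-1}^3$ from $w$ in the second term. Since $\mathbb P_1\subset S(K)$, the functional $\mathcal E_K$ vanishes on $\mathbb P_s$, so we may subtract an element of $\mathbb P_s^3$ in the third. For $k\ge2$, the Bramble–Hilbert lemma gives

$$
\inf_{T\in\mathbb P_{k-1}^3}\|w-T\|_{L^\infty(K)}\lesssim h^{k-1}|w|_{H^k(K)}.
$$

With (3.2), the three terms are therefore bounded by $\|\lambda\|_{H^{s-1}(K)}\|\eta\|_{H^1(K)}$ times $h^{s-1}h^2$, $h^2h^{s-1}$ and $h^2h^sh^{-1}$, respectively. Summation over $K$ proves the first estimate.

On a boundary edge $L\subset\partial K$, (3.1) gives $\|\psi\|_{L^2(L)}\lesssim h^{3/2}\|\eta\|_{H^1(K)}$. This settles $s_\partial=1$. For $s_\partial\geq2$, use the same splitting on $L$. Now $|\mathcal E_L(w)|\lesssim h\|w\|_{L^\infty(L)}$, and the polynomial approximation error is $O(h^{k-1/2})|w|_{H^k(L)}$. The three factors become $h^{s_\partial-1}h^{3/2}$, $h\,h^{s_\partial-1/2}$ and $h\,h^{s_\partial+1/2}h^{-1}$, and the second estimate follows. ∎

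### 4.2. Lower bounds

In this subsection $\lambda$ and $\mu$ are smooth and every $F_K$ is affine, with $B_K=\nabla F_K$. A *bubble* is a function in $\hat S$ that vanishes on $\partial\hat K$. For a point $x_0$, a unit vector $\xi\perp n(x_0)$ and an integer $\sigma\ge1$, define the homogeneous polynomial

$$
T_\sigma(y)=\frac1{\sigma!}D^\sigma(\lambda\,n\cdot\xi)(x_0)[y,\dots,y].
$$

**Lemma 4.2.** *Suppose $\hat{\mathcal E}(Tb)=0$ for all $T\in\mathbb P_{\sigma-1}$ and all bubbles $b$. Let $x_0\in\omega$, and suppose there is $c>0$ with the following property. For each small $\varepsilon$ and all sufficiently small $h$, at least $c\varepsilon^2h^{-2}$ elements within distance $\varepsilon$ of $x_0$ admit a bubble $b_K$ with*

$$
\|b_K\|_{L^\infty}\le1,\qquad \hat{\mathcal E}\big((T_\sigma\circ B_K)\,b_K\big)\ge ch^\sigma.
$$

*Then $\|\Lambda\|_h\gtrsim h^{\sigma+1}$.*

*Proof.* Call this set of elements $\mathcal K$. Define

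$$
\eta|_K=I_K\big((b_K\circ F_K^{-1})P\xi\big)\quad(K\in\mathcal K), \tag{4.1}
$$

and set $\eta=0$ elsewhere. Then $(0,\eta)\in\mathbf V_h(n)$, and the components of $\eta\circ F_K$ are bubbles. Moreover $\|\eta\|_{H^1(K)}\lesssim1$ and $\eta\circ F_K=b_K\xi+O(\varepsilon)$.

We have $\int_K\lambda n\cdot\eta=\mathcal E_K(\lambda n\cdot\eta)$. Expand $\lambda n$ about $F_K(0)$. The terms of degree less than $\sigma$ contribute nothing, so

$$
\int_K\lambda\,n\cdot\eta=|\det B_K|\Big(\hat{\mathcal E}\big((T_\sigma\circ B_K)b_K\big)+O\big((\varepsilon+h)h^\sigma\big)\Big).
$$

Fix $\varepsilon$ so small that the right side is $\gtrsim h^{\sigma+2}$ for small $h$. Then

$$
\Lambda(\eta)/\|\eta\|_1\gtrsim h^{\sigma+2}(\#\mathcal K)^{1/2}\gtrsim h^{\sigma+1}.\qquad∎
$$

On quadrilaterals we set $s=q+1-r$ and use two nondegeneracy conditions.

**(N)** For some $x_0\in\omega$ and $\xi$, the polynomial $T_s$ vanishes on at most one line through the origin.

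**(N$_\partial$)** For some interior point $x_0$ of a side of $\Gamma_N$, with tangent $\tau$, and some $\xi$, we have $\partial_\tau^s(\mu\,n\cdot\xi)(x_0)\ne0$.

For $s=1$ these conditions say that $\lambda\nabla n\not\equiv0$ and $\mu\,\partial_\tau n\not\equiv0$. For any $\sigma$, suppose that $\chi=\nabla(n\cdot\xi)(x_0)\ne0$ and that $\lambda$ agrees with $(n\cdot\xi)^{\sigma-1}$ to order $\sigma-1$ at $x_0$. Then

$$
T_\sigma(y)=(\chi\cdot y)^\sigma. \tag{4.2}
$$

With $\sigma=s$ this gives (N). If $\partial_\tau(n\cdot\xi)(x_0)\neq0$, the same choice for $\mu$ gives (N$_\partial$).

**Lemma 4.3.** *On parallelogram meshes with $r\ge3$, condition (N) implies $\|\Lambda\|_h\gtrsim h^{s+1}$, and condition (N$_\partial$) implies $\|\Lambda\|_h\gtrsim h^{s+1/2}$.*

*Proof.* Let $\kappa\ne0$ be the error of the one-dimensional rule on $[-1,1]$ for $x^{q+1}$.

Assume (N). The columns $\tau_1,\tau_2$ of $B_K$ have length $\approx h$, and their angle is bounded away from $0$ and $\pi$. Hence one of them, say $\tau_1$, satisfies $|T_s(\tau_1)|\gtrsim h^s$. Take

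$$
b_K=\pm\,\hat x_1^{r-2}(1-\hat x_1^2)(1-\hat x_2^2).
$$

For $i<s$, the product $\hat x_1^i\hat x_2^{s-i}b_K$ has degree at most $i+r\le q$ in $\hat x_1$ and at most $s+2\le q$ in $\hat x_2$. It is therefore integrated exactly. Only $i=s$ contributes, and

$$
\hat{\mathcal E}\big((T_s\circ B_K)b_K\big)=\mp\tfrac43\kappa\,T_s(\tau_1).
$$

Choose the sign to make this positive, and apply Lemma 4.2.

Assume (N$_\partial$). Let $\mathcal K$ consist of the elements with an edge $L\subset\Gamma_N$ within distance $\varepsilon$ of $x_0$, and let $L$ correspond to $\hat x_2=-1$. Define $\eta$ by (4.1) with

$$
b_K=\pm\tfrac12\hat x_1^{r-2}(1-\hat x_1^2)(1-\hat x_2).
$$

Then $\eta$ vanishes on the other three edges of $K$. Taylor expansion along $L$ gives

$$
\int_L\mu\,n\cdot\eta=\Big(\frac{|L|}2\Big)^{s+1}\Big(\mp\frac\kappa{s!}\,\partial_\tau^s(\mu\,n\cdot\xi)(x_0)+O(\varepsilon+h)\Big).
$$

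This is $\gtrsim h^{s+1}$ for a suitable sign and a fixed small $\varepsilon$. Since $\#\mathcal K\approx h^{-1}$, the boundary part of $\Lambda(\eta)$ is $\gtrsim h^{s+1/2}\|\eta\|_1$. By Lemma 4.1, the interior part is only $O(h^{s+1})\|\eta\|_1$. ∎

For triangles we need the following fact. It is a form of the known nonexistence of Gaussian cubature on the triangle (see [15, 20]). Appendix B gives a direct proof.

**Lemma 4.4.** *On the triangle with $r\ge4$, there are $T\in\mathbb P_{r-2}$ and a bubble $b$ with $\hat{\mathcal E}(Tb)\ne0$.*

## 5. Finite element method and convergence analysis

Let $X_h=I_h\varphi+zI_h\nu$. Define $a_h$ by replacing $X$ with $X_h$ everywhere in (2.1), including in $e_{ij}$, $C$, $D$ and $\sqrt g$. The degenerated solid element of degree $r$ determines $U_h\in\mathbf V_h(\nu)$ from

$$
a_h(U_h,V)=\ell_h(V)\qquad\forall V\in\mathbf V_h(\nu). \tag{5.1}
$$

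### 5.1. Geometric consistency estimates

The coefficients in (2.1) are smooth functions of $\nabla X$, and $\|\nabla X-\nabla X_h\|_{L^\infty(\Omega)}\lesssim h^r$. This gives the first of the estimates

$$
|(a-a_h)(V,V')|\lesssim h^r\|V\|_1\|V'\|_1,\qquad |(\ell-\ell_h)(V)|\lesssim h^r\|V\|_{1,1}. \tag{5.2}
$$

We assume the second. It holds for $\ell_h=\ell$, and also when smooth body and edge forces are integrated with the volume and area elements of $X_h$.

### 5.2. Convergence analysis

**Theorem 5.1.** *Let $U\in H^{r+1}(\omega)^6$. For small $h$, problem (5.1) has a unique solution, and*

$$
\|U-U_h\|_1\lesssim h^r+\|\Lambda\|_h,\qquad \|\Lambda\|_h\lesssim|U-U_h|_a+h^r. \tag{5.3}
$$

*In particular, for every admissible $s$,*

$$
\|U-U_h\|_1\lesssim h^r+h^{s+1}+h^{q-r+3/2}, \tag{5.4}
$$

*and the last term is absent if $\mu=0$.*

*Proof.* By Lemma 3.1 and (5.2), $a_h$ is uniformly coercive on $\mathbf V_h(\nu)$. Thus $U_h$ exists, is unique, and is bounded in $H^1$. We have $I_hU\in\mathbf V_h(\nu)$, and Lemma 2.1 gives, for $V\in\mathbf V_h(\nu)$,

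$$
a_h(I_hU-U_h,V)=a_h(I_hU-U,V)+(a_h-a)(U,V)+(\ell-\ell_h)(V)+\Lambda(\eta).
$$

Taking $V=I_hU-U_h$ proves the first estimate in (5.3). The second follows from

$$
\Lambda(\eta)=a(U-U_h,V)+(a-a_h)(U_h,V)+(\ell_h-\ell)(V)
$$

and the Cauchy–Schwarz inequality for $a$. Lemma 4.1 then yields (5.4). ∎

**Theorem 5.2.** *Let $U\in H^{r+1}(\omega)^6$, let $U$ be smooth in the lower bounds, and let $h$ be small.*

*(a) Quadrilateral elements with Gauss–Lobatto nodes satisfy $\|U-U_h\|_1\lesssim h^r$, for every $r\ge1$ and with or without free edges.*

*(b) For any other quadrilateral nodes, $s=q+1-r\le r-2$. On parallelogram meshes,*

$$
|U-U_h|_a\approx\|U-U_h\|_1\approx
\begin{cases}h^{s+1}&\text{if (N) holds and }\mu=0,\\ h^{s+1/2}&\text{if (N}_\partial\text{) holds.}\end{cases}
$$

*On every nonplanar shell, the first case occurs for some smooth load with $m\cdot\nu=0$ and no edge loads.*

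*(c) Triangular elements have order $r$ if $r\le2$. The cubic triangle of Lemma 3.3 has order $3$ if $\mu=0$. If $r\ge4$, then for every choice of nodes and every nonplanar shell there are a smooth solution and a family of uniformly refined meshes such that $|U-U_h|_a\gtrsim h^{r-1}$.*

*Proof.* All the upper bounds follow from (5.4) and Lemma 3.3.

In (b), $q$ is odd and less than $2r-1$. Hence $s\le r-2$, and in particular $r\ge3$. Since $s+1<r$, the lower bounds follow from Lemma 4.3 and (5.3). The last assertion of (b) follows from Lemma 2.2 and (4.2).

For the lower bound in (c), let $\sigma$ be the least degree of a polynomial $T$ such that $\hat{\mathcal E}(Tb)\ne0$ for some bubble $b$. The rule is interpolatory, so $\sigma\ge1$, and Lemma 4.4 gives $\sigma\le r-2$. Powers of linear forms span the homogeneous polynomials. Hence $\hat{\mathcal E}((\hat\chi\cdot\hat x)^\sigma b)\ne0$ for some vector $\hat\chi$.

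Use Lemma 2.2 to arrange (4.2). Choose a triangle $K_0\subset\omega$ that contains $x_0$ in its interior and has $B_{K_0}^\top\chi$ parallel to $\hat\chi$. Complete it to a mesh of $\omega$ and refine uniformly. A fixed fraction of the elements near $x_0$ have $B_K$ equal to a positive multiple of $B_{K_0}$. Lemma 4.2 gives $\|\Lambda\|_h\gtrsim h^{\sigma+1}\ge h^{r-1}$, and (5.3) completes the proof. ∎

For equispaced nodes, $s=1$ if $r$ is odd and $s=2$ if $r$ is even. This gives the table in the introduction.

### 5.3. Large displacements

A deformed configuration is $Y=(y,d)$, identified with $y+zd$, where $|d|=1$. Its Green–Lagrange strains and energy are

$$
G_{ij}=\tfrac12(\partial_iY\cdot\partial_jY-\partial_iX\cdot\partial_jX),
$$

$$
J(Y)=\frac12\int_\Omega\big(C^{\alpha\beta\gamma\delta}G_{\alpha\beta}G_{\gamma\delta}+D^{\alpha\beta}G_{\alpha3}G_{\beta3}\big)\sqrt g-\ell(Y).
$$

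Define $J_h$ by replacing $X$ and $\ell$ with $X_h$ and $\ell_h$.

Let $Y$ be a smooth equilibrium, meaning that $J'(Y)=0$ on $\mathbf H(d)$. As in Lemma 2.1, $J'(Y)V=\Lambda(\eta)$ on $\mathbf H$, now with $n=d$ and smooth $\lambda,\mu$. We call $Y$ *stable* if its constrained second variation is coercive:

$$
B(V,V):=J''(Y)[V,V]-\int_\omega\lambda|\eta|^2-\int_{\Gamma_N}\mu|\eta|^2\gtrsim\|V\|_1^2\qquad\forall V\in\mathbf H(d).
$$

The discrete configurations form the manifold

$$
\mathcal M_h=\{(y_h,d_h)\in S_h^6:\ |d_h|=1\text{ at every node},\ (y_h,d_h)=I_hY\text{ on }\Gamma_D\}.
$$

We need a discrete estimate of Meyers type; see [4, §8.6] for the unconstrained scalar case. It is proved in Appendix C. Below, $p'$ denotes the exponent conjugate to $p$.

**Lemma 5.3.** *Let $A$ be a symmetric bilinear form on $\mathbf V_h(n)$. Suppose that $A(V,V)\gtrsim\|V\|_1^2$, and that $|A(V,V')|\lesssim\|V\|_{1,p}\|V'\|_{1,p'}$ for all $p\in[1,\infty]$. Then there is $p\in(2,4]$, independent of $h$, such that*

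$$
\|Z\|_{1,p}\lesssim\sup_{V\in\mathbf V_h(n)}\frac{A(Z,V)}{\|V\|_{1,p'}}\qquad\forall Z\in\mathbf V_h(n).
$$

**Theorem 5.4.** *Let $Y$ be a smooth stable equilibrium and let $r\ge1$. There is $\delta>0$ such that, for small $h$, $J_h$ has exactly one critical point $Y_h$ on $\mathcal M_h$ with $\|Y_h-I_hY\|_{1,\infty}\le\delta$. It is a strict local minimizer, and*

$$
\|Y-Y_h\|_1+h^r\approx\|\Lambda\|_h+h^r.
$$

*Thus (5.4) holds for $\|Y-Y_h\|_1$. The order is $r$ for Gauss–Lobatto quadrilaterals. The exact $H^1$ orders of Theorem 5.2(b) hold under the same conditions, with $n=d$.*

*Proof.* *Step 1: a chart.* For $Z=(w,\zeta)\in\mathbf V_h(d)$ with $\|Z\|_{1,\infty}\le\frac12$, set

$$
\Phi(Z)=I_hY+Z+\Big(0,\ I_h\big[(\sqrt{1-|\zeta|^2}-1)\,d\big]\Big)\in\mathcal M_h,\qquad j=J_h\circ\Phi.
$$

If $(y_h,d_h)\in\mathcal M_h$ is within a small distance $\delta$ of $I_hY$ in $W^{1,\infty}$, then it equals $\Phi(Z)$ for

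$$
Z=\big(y_h-I_hy,\ I_h[P(d_h-I_hd)]\big).
$$

By (2.5), $\|Z\|_{1,\infty}\lesssim\delta$.

Again by (2.5), the first three derivatives of $\Phi$ are uniformly bounded multilinear maps on each $W^{1,\infty}(K)$. The energy density is smooth, and $\ell_h$ is uniformly bounded on $W^{1,1}$. Therefore

$$
|D^kj(Z)[V_1,\dots,V_k]|\lesssim\sum_Kh^2\prod_{i=1}^k\|V_i\|_{W^{1,\infty}(K)},\qquad k\le3. \tag{5.5}
$$

With (2.4) and Hölder's inequality, this gives, for all $p\in[1,\infty]$,

$$
\begin{aligned}
|j''(Z)[V,V']|&\lesssim\|V\|_{1,p}\|V'\|_{1,p'},\\
|(j''(Z)-j''(0))[V,V']|&\lesssim\|Z\|_{1,\infty}\|V\|_{1,p}\|V'\|_{1,p'}.
\end{aligned} \tag{5.6}
$$

*Step 2: derivatives at the origin.* The interpolation errors of $X$ and $Y$ are $O(h^r)$ in $W^{1,\infty}$. Hence

$$
J_h'(I_hY)V=\Lambda(\eta)+O(h^r)\|V\|_{1,1}\qquad\forall V\in S_h^6\cap\mathbf H. \tag{5.7}
$$

For $V\in\mathbf V_h(d)$, the left side is $j'(0)V$. Moreover, with $W=|\eta|^2d$,

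$$
j''(0)[V,V]=J_h''(I_hY)[V,V]-J_h'(I_hY)(0,I_hW).
$$

The first term on the right is $J''(Y)[V,V]+O(h^r)\|V\|_1^2$. By (2.4) and (2.5),

$$
\|I_hW\|_{1,1}\lesssim\|\eta\|_1^2,\qquad \|W-I_hW\|_{L^1(\omega)}\lesssim h\|\eta\|_1^2.
$$

On a boundary edge $L\subset\partial K$,

$$
\|W-I_hW\|_{L^1(L)}\lesssim h^2\|\eta\|_{L^\infty(L)}\|\eta\|_{W^{1,\infty}(K)}\lesssim h^{1/2}\|\eta\|_{L^2(L)}\|\eta\|_{H^1(K)}.
$$

These bounds, (5.7) and the trace inequality yield

$$
j''(0)[V,V]=B(V,V)+O(h^{1/2})\|V\|_1^2.
$$

By Lemma 3.1, $A=j''(0)$ is uniformly coercive. By (5.6), so is $j''(Z)$ on a ball $\mathcal B=\{\|Z\|_{1,\infty}\le\delta_0\}$, with $\delta_0$ independent of $h$.

*Step 3: existence.* Take $p\in(2,4]$ from Lemma 5.3. Lemma 4.1 with $s=s_\partial=1$ and an inverse estimate give

$$
|\Lambda(\eta)|\lesssim h^{3/2}\|\eta\|_1\lesssim h\|\eta\|_{1,p'},
$$

since $p'\ge4/3$. By (5.7) and Lemma 5.3, $\|A^{-1}j'(0)\|_{1,p}\lesssim h$.

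On the ball $\|Z\|_{1,p}\le Mh$, (2.4) gives $\|Z\|_{1,\infty}\lesssim Mh^{1-2/p}$. By (5.6) and Lemma 5.3, the map $Z\mapsto Z-A^{-1}j'(Z)$ has Lipschitz constant $O(Mh^{1-2/p})$ there, in the $W^{1,p}$ norm. For fixed large $M$ and small $h$, it is a contraction of this ball into itself.

Its fixed point $Z_*$ is a critical point of $j$, and $\|Z_*\|_{1,\infty}\to0$ as $h\to0$. Since $j$ is uniformly convex on $\mathcal B$, $Z_*$ is the only critical point in $\mathcal B$ and is a strict minimizer. Set $Y_h=\Phi(Z_*)$.

*Step 4: the error.* We have

$$
j'(0)=-\int_0^1j''(\tau Z_*)Z_*\,d\tau,
$$

and the averaged Hessian is uniformly bounded and coercive in $H^1$. So $\|Z_*\|_1$ is equivalent to the $H^1$-dual norm of $j'(0)$ on $\mathbf V_h(d)$. By (5.7), that norm is $\|\Lambda\|_h+O(h^r)$.

Finally, the bound on $\Phi''$ and (2.4) give

$$
\|Y_h-I_hY-Z_*\|_1\lesssim\|Z_*\|_{1,\infty}\|Z_*\|_1.
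$$

Hence $\|Y_h-I_hY\|_1\approx\|Z_*\|_1$. The theorem now follows from $\|Y-I_hY\|_1\lesssim h^r$ and Lemmas 4.1 and 4.3. ∎

The MITC4 element [12] takes $r=1$ on quadrilaterals and replaces the shear strain covector $(G_{13},G_{23})$ in $J_h$ by its image under a tying operator $\Pi$. In reference coordinates, $\Pi$ replaces the first component by the affine function of $\hat x_2$ that matches it at $(0,\pm1)$. The second component is treated symmetrically.

**Corollary 5.5.** *At a smooth stable equilibrium, for small $h$, the MITC4 energy has a locally unique strict local minimizer $Y_h\in\mathcal M_h$, and $\|Y-Y_h\|_1\lesssim h$.*

*Proof.* The operator $\Pi$ is uniformly bounded in $L^\infty(K)$, and $\Pi\nabla v=\nabla v$ for $v\in S(K)$. For scalar $v,w\in S(K)$, subtracting the mean of $w$ therefore gives

$$
\|(1-\Pi)(w\nabla v)\|_{L^\infty(K)}\lesssim h\|\nabla w\|_{L^\infty(K)}\|\nabla v\|_{L^\infty(K)}.
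$$

For each $z$, the discrete shear strain and its derivatives with respect to $Y_h$ are sums of such products $w\nabla v$. So on bounded sets in $W^{1,\infty}$, the derivatives of order $k\le3$ of the difference between the tied and untied energies are bounded by $h$ times the right side of (5.5). Thus (5.6) and (5.7) persist, and $j''(0)$ changes by $O(h)$. The proof of Theorem 5.4 applies unchanged. ∎

**Remark 5.6 (Harmonic maps).** The proof of Theorem 5.4 uses only the smoothness of the energy density and the stability of the equilibrium. It therefore applies to $J(d)=\frac12\int_\omega|\nabla d|^2$ with $\Gamma_N=\emptyset$, where $\lambda=|\nabla d|^2$. For $s=1$, condition (N) then holds for every nonconstant map. On parallelogram meshes, equispaced elements of odd degree $r\ge3$ thus approximate every nonconstant smooth stable harmonic map into $S^2$ with order exactly $2$. Gauss–Lobatto elements have order $r$.

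## Appendix A. Proof of Lemma 2.2

Every smooth $U\in\mathbf H(\nu)$ solves (1.1) for smooth loads with $m\cdot\nu=m_N\cdot\nu=0$. To see this, integrate $a(U,V)$ by parts and discard the normal components of the resulting moments. If $U$ has compact support in $\omega$, then the edge loads and $\mu$ vanish.

After a linear change of variables, the vectors $\partial_\alpha\varphi(x_0)$ are orthonormal principal directions, with $\partial_\alpha\nu=-\kappa_\alpha\partial_\alpha\varphi$ at $x_0$ (no summation). Put $k_\alpha=1-z\kappa_\alpha>0$. At $x_0$ we have $g^{\alpha\alpha}=k_\alpha^{-2}$, $g^{12}=0$ and $\sqrt g=k_1k_2$.

(i) For a scalar function $w$, let $u=w\nu$, and let $\theta$ be the tangent field with $\theta\cdot\partial_\alpha\varphi=-\partial_\alpha w$. Then $e_{\alpha3}(U)=0$. By (2.3), $\lambda=\mathcal Lw$ for a second-order operator $\mathcal L$ with smooth coefficients.

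At $x_0$, $e_{\alpha\alpha}(U)=-zk_\alpha\partial_\alpha^2w$ up to lower-order terms. The coefficients of $\partial_1^2w$ and $\partial_2^2w$ in $\mathcal L$ are therefore

$$
c_1(A_1\kappa_1+\varrho A_0\kappa_2)\quad\text{and}\quad c_1(\varrho A_0\kappa_1+A_2\kappa_2),
$$

where

$$
A_0=\int z^2\,dz,\qquad A_1=\int z^2\frac{k_2}{k_1}\,dz,\qquad A_2=\int z^2\frac{k_1}{k_2}\,dz.
$$

By the Cauchy–Schwarz inequality, $A_1A_2\ge A_0^2>\varrho^2A_0^2$. Since $(\kappa_1,\kappa_2)\ne0$, one of the two coefficients is nonzero. The Cauchy–Kovalevskaya recursion then produces a polynomial $w$ for which $\mathcal Lw$ has the prescribed Taylor polynomial. Multiply $w$ by a cutoff function.

(ii) Take $u=0$, with $\theta$ tangent and supported near $x_0$. Then

$$
Q^\alpha=\tfrac14\Big(\int zD^{\alpha\beta}\sqrt g\,dz\Big)\,\theta\cdot\partial_\beta\varphi .
$$

At $x_0$ the matrix in parentheses is diagonal, with entries $c_2\int zk_2/k_1\,dz$ and $c_2\int zk_1/k_2\,dz$. If $\kappa_1\ne\kappa_2$, then $k_2/k_1$ is strictly monotone in $z$, so both entries are nonzero. Hence $Q$, and with it $\mu$, can be prescribed freely near $x_0$. ∎

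## Appendix B. Proof of Lemma 4.4

Let $k=r-2\ge2$, and let $b_0$ be the product of the barycentric coordinates. If the lemma fails, then $\hat{\mathcal E}$ vanishes on $b_0\mathbb P_{2k-1}$.

Let $l\in\mathbb P_{k-1}$ be the Lagrange polynomial of an interior node, relative to the set of interior nodes. Exactness for $b_0l^2$ shows that this node has nonzero weight. Let $O\in\mathbb P_k$ be orthogonal to $\mathbb P_{k-1}$ with respect to the weight $b_0$. Exactness for $b_0lO$ shows that $O$ vanishes at the node. So every such $O$ vanishes at every interior node.

Write the barycentric coordinates as $x$ and $(1-x)(1\pm y)/2$. The weighted measure becomes a multiple of $x(1-x)^3(1-y^2)\,dx\,dy$. For $i=0,1,2$, let $R_i$ be the orthogonal polynomial of degree $i$ for $1-y^2$. Let $p_i$ be the orthogonal polynomial of degree $k-i$ for $x(1-x)^{2i+3}$. Then

$$
O_i=p_i(x)(1-x)^iR_i(y)
$$

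belongs to $\mathbb P_k$ and is orthogonal to $\mathbb P_{k-1}$.

Let $x_*$ be the largest zero of $p_0$. Some interior node has $x=x_*$. Otherwise $p_0(x)/(x-x_*)$ would vanish on a set that is unisolvent for $\mathbb P_{k-1}$.

We claim that $p_i(x_*)\ne0$ for $i=1,2$. If not, then $w=(1-x)^ip_i/(x-x_*)$ is a nonzero polynomial of degree $k-1$, and the orthogonality of $p_i$ gives

$$
\int_0^1(x-x_*)\,w^2\,x(1-x)^3\,dx=0.
$$

Evaluate this integral by the Gauss rule on the zeros of $p_0$. Its weights are positive and $x_*$ is its largest node, so $w$ vanishes at the other $k-1$ zeros. But $w(1)=0$ as well, which is impossible.

At a node with $x=x_*$, the equations $O_1=O_2=0$ now force $R_1(y)=R_2(y)=0$. This is a contradiction, since consecutive orthogonal polynomials have no common zero. ∎

## Appendix C. Proof of Lemma 5.3

Set $\iota V=(V,\nabla V)$. For $w\in L^2(\omega)^{18}$, define $R_0w\in\mathbf H$ by

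$$
(\iota R_0w,\iota V)=(w,\iota V)\qquad\forall V\in\mathbf H.
$$

Gröger's theorem for mixed boundary value problems [13] provides $p_0\in(2,4]$ such that $R_0:L^p\to W^{1,p}$ is bounded for $2\le p\le p_0$. Since $\iota R_0$ is symmetric, the same holds for $p_0'\le p\le2$.

Follow $R_0$ by a Scott–Zhang projection [18] onto $S_h^6\cap\mathbf H$, and then by the map $(v,\eta)\mapsto(v,I_h(P\eta))$. The last map is uniformly bounded in $W^{1,p}$ on $S_h^6$, by (2.4) and (2.5). The composition $R$ is therefore uniformly bounded from $L^p$ to $W^{1,p}$ for $p_0'\le p\le p_0$. It maps into $\mathbf V_h(n)$, and $R\iota$ is the identity there.

Define a symmetric operator $\mathcal A$ by

$$
(\mathcal Aw,w')=A(Rw,Rw')+\big((1-\iota R)w,(1-\iota R)w'\big).
$$

It is uniformly bounded on $L^2$ and $L^{p_0}$, and uniformly coercive on $L^2$. Hence there are $\kappa,c>0$, independent of $h$, such that $\|1-\kappa\mathcal A\|_{L^2\to L^2}\le1-c$. By the Riesz–Thorin theorem,

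$$
\|1-\kappa\mathcal A\|_{L^p\to L^p}\le1-c/2
$$

for some $p\in(2,p_0]$ independent of $h$. Thus $\mathcal A$ is uniformly invertible on $L^p$.

For $Z\in\mathbf V_h(n)$ we have $(\mathcal A\iota Z,w')=A(Z,Rw')$. Consequently,

$$
\|Z\|_{1,p}\lesssim\|\mathcal A\iota Z\|_{L^p}\lesssim\sup_{V\in\mathbf V_h(n)}\frac{A(Z,V)}{\|V\|_{1,p'}}.\qquad∎
$$
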